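# A proof of the Longley–Phoa conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed terms of the pure untyped λ-calculus, modulo a semi-sensible theory, form a total combinatory algebra. We prove the conjecture of Longley and Phoa that the partial functionals of finite type realized over this algebra are exactly those definable in PCF. In particular, this realizability model of PCF is fully abstract. The proof covers extensional and non-extensional theories, and it computes a defining PCF term from any realizer.

## 1. Introduction

A combinatory algebra with a notion of divergence determines a hierarchy of partial functionals: the finite types over $N_\bot$ in its realizability topos. Which algebras give the sequential functionals of Plotkin's language PCF [Plo]?

Van Oosten [vO99, vO09] constructed total combinatory algebras of partial functions from sequential interrogations. Over $\mathbb N$ they yield the *sequentially realizable* functionals [L02], which go beyond PCF. The Longley–Phoa conjecture says that the pure λ-calculus gives exactly PCF. It goes back to [Pho] and [L95]; see [MRS].

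### 1.1 The model

A λ-theory $\mathcal T$ is *semi-sensible* if it never equates a solvable term with an unsolvable one. Examples are $\beta$, $\beta\eta$, $\mathcal H$, Böhm tree equality $\mathcal B$, and $\mathcal H^*$; see [Bar]. A *combinator* is a closed pure λ-term. We write $I=\lambda x.x$, $\Omega=(\lambda x.xx)(\lambda x.xx)$, and $\Theta$ for Turing's fixed point combinator. Put
$$\mathsf{tt}=\lambda xy.x,\qquad \mathsf{ff}=\lambda xy.y,\qquad \overline 0=I,\qquad \overline{n+1}=\lambda z.\,z\,\mathsf{ff}\,\overline n .$$

For the simple types over a ground type $\iota$, define partial equivalence relations on combinators:

- $M\approx_\iota N$ if both are unsolvable, or both are $\mathcal T$-equal to the same $\overline n$;
- $M\approx_{\sigma\to\tau}N$ if $A\approx_\sigma B$ implies $MA\approx_\tau NB$.

A *realizer of type* $\sigma$ is an $M$ with $M\approx_\sigma M$. The classes $[M]$ form an extensional type structure $E(\mathcal T)$. Church numerals give an isomorphic structure, since there are strict conversions in both directions.

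An *adequate interpretation* of PCF assigns to each closed PCF term $B$ an element $[\![B]\!]$ of $E(\mathcal T)$ of the same type. It must preserve application and satisfy $[\![B]\!]=[\overline n]\iff B\Downarrow n$ at type $\iota$. These are the only properties of the standard realizability interpretation [L95, LS] that we use. Section 8 recalls their verification for the usual theories.

The conjecture asserts that this interpretation is *universal*: every element of $E(\mathcal T)$ is the denotation of a PCF term.

### 1.2 Previous results

Phoa [Pho] developed domain theory over the closed term model of $\mathcal B$. Longley [L95] and Longley and Simpson [LS] developed the general theory of realizability models of PCF.

The strongest results towards the conjecture that I know of change the untyped calculus. Marz, Rohr and Streicher [MRS] proved a variant for an untyped λ-calculus *with arithmetic*. Rohr [Roh] obtained a universal model over a lazy λ-calculus *with an error constant and a test for it*. Game semantics [AJM, HO] gives universal models of a different kind. To my knowledge the conjecture for the pure calculus was open for every $\mathcal T$.

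### 1.3 New results

**Theorem A.** *For each type $\sigma$ there is a computable map $M\mapsto P^\sigma_M$ from combinators to closed PCF terms of type $\sigma$ with the following property. Let $\mathcal T$ be any semi-sensible theory, let $\sigma=\sigma_1\to\dots\to\sigma_h\to\iota$, and let $M,A_1,\dots,A_h$ be realizers of types $\sigma,\sigma_1,\dots,\sigma_h$. Then*
$$MA_1\cdots A_h=_{\mathcal T}\overline n\iff P^\sigma_M\,P^{\sigma_1}_{A_1}\cdots P^{\sigma_h}_{A_h}\Downarrow n .$$

**Theorem B (the Longley–Phoa conjecture).** *Let $\mathcal T$ be semi-sensible. Every adequate interpretation of PCF in $E(\mathcal T)$ satisfies $[M]=[\![P^\sigma_M]\!]$ for all realizers $M$ of type $\sigma$. It is therefore universal and fully abstract. It identifies $E(\mathcal T)$, ordered pointwise, with the closed PCF terms modulo observational equivalence, ordered observationally.*

Thus $\beta,\beta\eta,\mathcal H,\mathcal B$ and $\mathcal H^*$ all give the same functionals, and all these functionals are monotone. For example, no λ-term realizes the strictness test that is available over van Oosten's algebra [L02].

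### 1.4 The main step

A realizer need only respect types extensionally. Internally it may pass ill-typed arguments, abandon pending calls, or alter the arguments of its callers. Added constants can force a term to be a value or diverge, but no pure term can do this.

We instead use the fact that a realizer must work for *every* implementation of its arguments. Call a combinator $\rho$ a *conditional* if $\rho\,\mathsf{tt}=_{\mathcal T}\mathsf{tt}$ and $\rho\,\mathsf{ff}=_{\mathcal T}\mathsf{ff}$. We introduce an ideal conditional $\mathsf r$, which evaluates its test in isolation and retains only a truth value. Theorem 6.1 says that a program which gives the same answer with all conditionals also gives it with $\mathsf r$. Sections 3–6 prove this. Section 7 interprets programs with $\mathsf r$ in PCF.

The tools we borrow are Krivine's machine [Kri], Böhm's technique for extracting subterms [Bar, §10.3], step-indexed logical relations [AM], and a PCF interpreter with typed environments in the style of the universality proofs in [AJM, HO].

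## 2. Machines

Fix a semi-sensible $\mathcal T$ and an infinite set of inert constants, called *atoms*. In equations, atoms are treated as free variables. Atoms are *fresh* if they are distinct and new to the terms under discussion.

Terms being evaluated have no free variables but may contain atoms. A *pure term* has no other constants. A *$\mathsf g$-term* may also contain the constant $\mathsf g$ (the *guard*), and an *$\mathsf r$-term* may contain the constant $\mathsf r$. We write $C[M]$ for $C$ with this constant replaced by $M$. A *substitution* $\theta$ maps atoms to terms.

A *state* is $M\star S$, where the *stack* $S$ is a finite list of terms. For a state $Q$, we write $Q\cdot S$ for $Q$ with $S$ appended to its stack. A pair $(N,z)$ of a term and an atom is **faithful** if
$$N\star\vec w\ \to^*\ z\star\vec W\quad\text{with } |\vec W|=|\vec w|\tag{2.1}$$
for some list $\vec w$ of fresh atoms. Here $\to$ is the least relation closed under the following rules, where $z,z_0,z_1$ are fresh:
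$$\begin{aligned}
MN\star S&\to M\star N\cdot S,\\
\lambda x.M\star N\cdot S&\to M[N/x]\star S,\\
\mathsf g\star Y\cdot S&\to Y\star S&&\text{if $(Yz,z)$ is faithful},\\
\mathsf r\star X\cdot P_0\cdot P_1\cdot S&\to P_i\star S&&\text{if $(Xz_0z_1,z_i)$ is faithful}.
\end{aligned}$$
The reductions witnessing the provisos are *side computations*. A state *halts at* $z$ if it reduces to some $z\star S$ with $z$ an atom. It *overflows* if it reduces to an abstraction, $\mathsf g$ or $\mathsf r$ with too few arguments for its rule.

Induction on derivations shows that $Q\to Q'$ implies $Q\theta\cdot S\to Q'\theta\cdot S$, and that $\to$ is deterministic. We use these consequences freely:

- Overflow is preserved by substitution.
- A state $Q$ runs in parallel with $Q\cdot S$ unless and until it overflows.
- If $Q$ and $Q\theta$ are pure and $Q\theta$ halts in $j$ steps, then $Q$ halts in at most $j$ steps.

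We also need a standard consequence of semi-sensibility [Bar, §§10.4, 16.2].

**(S)** If $M$ and $pN_1\cdots N_m$ are $\mathcal T$-equal pure terms, with $p$ an atom, then $M$ has a head normal form $\lambda x_1\dots x_h.\,pM_1\cdots M_{m+h}$.

**Lemma 2.1.** *Let $M$ be pure and $M=_{\mathcal T}p$. Then $(M,p)$ is faithful. If $\mathcal T$ is not extensional, (2.1) holds with $\vec w$ empty.*

*Proof.* By (S) and standardization, (2.1) holds once $|\vec w|\ge h$. If $h>0$, then $p$ is $\mathcal T$-equal to an abstraction. Hence $p=_{\mathcal T}\lambda x.px$, and $\mathcal T$ is extensional. ∎

The *width* of a faithful pair is the least possible $|\vec w|$ in (2.1). Its $i$-th *child* is $(W_i,w_i)$, computed from any sufficiently long $\vec w$. This is well defined up to renaming atoms. An *instance of $(N,z)$ over $V$* is a term $N\theta$ with $\theta(z)=V$. Substituting into (2.1) gives the next lemma.

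**Lemma 2.2.** *Let $N'$ be an instance over $V$ of a faithful pair of width $m$. If $|S|<m$, then $N'\star S$ overflows. Otherwise $N'\star S\to^*V\star S'$, where $|S'|=|S|$ and each $S'_i$ is an instance over $S_i$ of the $i$-th child. Moreover $S'_i=S_i$ for $i>m$.* ∎

A *path* is a finite sequence of positive integers. The *node* of a pair at a path $v$ is obtained by taking successive children. It is defined when the nodes at all proper prefixes of $v$ are faithful. The pair is *faithful along* $v$ if the nodes at all prefixes of $v$, including $v$, are faithful.

We apply all this terminology to a term $Y$ by applying it to $(Yz,z)$ with $z$ fresh. Thus $Y$ is faithful along $v$ when it looks like an η-expansion of $I$ along that path.

## 3. Pure terms can enforce the guard

Throughout, $\kappa$ ranges over combinators with $\kappa I=_\beta I$.

**Lemma 3.1.** *Let $C$ be a $\mathsf g$-term and $p$ an atom, with $C[\kappa]=_{\mathcal T}p$ for every $\kappa$. If $\vec w$ is fresh and $C[I]\star\vec w$ halts, then $C\star\vec w$ halts.*

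*Proof.* Suppose $Q_0=C\star\vec w$ does not halt. It runs in parallel with $Q_0[I]$, so it stops at some $\mathsf g\star Y_1\cdot S_0$ with $Y_1$ not faithful. Put $Q_1=Y_1\star z_1\cdot\vec w_1$, with fresh atoms and $|\vec w_1|=|S_0|$. Then $Q_1[I]$ halts in fewer steps than $Q_0[I]$.

Repeating this as long as the current state does not halt, we obtain $d\ge1$ and states $Q_i=Y_i\star z_i\cdot\vec w_i$ for $1\le i\le d$ with
$$Q_i\to^*\mathsf g\star Y_{i+1}\cdot S_i\quad(0\le i<d),\qquad Q_d\to^*y\star S_d .$$
Here $y$ is an atom. Since $Y_d$ is not faithful, $y\ne z_d$ or $|S_d|\ne|\vec w_d|$.

Choose $a$ greater than the length of every stack in these finitely many computations and all their side computations. Write $\Omega^b$ for a list of $b$ copies of $\Omega$. Put
$$J_b=\lambda u_1\dots u_b.\,u_b,\qquad D_b(k)=\Omega^{b-1}\cdot(\lambda u_1\dots u_b.\,k)\cdot\Omega^b,$$
$$s_b(x,k)=x\,J_b\,D_b(k),\qquad \kappa=\lambda x.\,s_a(x,s_{a+1}(x,x)).$$
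Since $J_bD_b(k)=_\beta k$, we have $\kappa I=_\beta I$.

More generally, suppose $Yz\vec w'=_\beta z\vec W$, with $z,\vec w'$ fresh and $|\vec W|=|\vec w'|<a$. Then $s_b(Y,k)=_\beta k$ for $b\ge a$, so $\kappa Y=_\beta Y$. By induction on derivations, every step in our computations becomes a β-equality when $\mathsf g$ is replaced by $\kappa$ and states are read as applications.

Let $\widetilde Y_i$ be $Y_i[\kappa]$ with $z_j$ replaced by $J_a$, and the atoms of $\vec w_j$ by $\Omega$, for $1\le j<d$. Let dots stand for further arguments. Then $C[\kappa]\vec w=_\beta\kappa\widetilde Y_1\cdots$, and for $1\le i<d$,
$$\kappa\widetilde Y_i=_\beta\widetilde Y_i\,J_a\,\Omega^{|\vec w_i|}\cdots=_\beta\kappa\widetilde Y_{i+1}\cdots .$$
Hence
$$p\vec w=_{\mathcal T}\kappa\widetilde Y_d\cdots.\tag{3.1}$$

For $b\in\{a,a+1\}$, the computation of $Q_d$ gives $s_b(\widetilde Y_d,k)=_\beta y'U$. Here $y'$ is the term substituted for $y$, and $U$ is $D_b(k)$ with its first $|\vec w_d|$ entries replaced by $|S_d|$ terms. There are four cases.

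1. *$y$ belongs to some $\vec w_i$, $1\le i\le d$.* Then $y'=\Omega$, so $\kappa\widetilde Y_d$ is unsolvable.
2. *$y=z_i$ and $|S_d|\ne|\vec w_d|$.* For $b=a$, the term $y'=J_a$ selects entry $a-|S_d|+|\vec w_d|$ of $D_a(k)$. This is $\Omega$, so $\kappa\widetilde Y_d$ is unsolvable.
3. *$y=z_i$ and $|S_d|=|\vec w_d|$.* Then $i<d$, and $y'=J_a$ for both values of $b$. So $\kappa\widetilde Y_d=_\beta s_{a+1}(\widetilde Y_d,\widetilde Y_d)$. In this term $J_a$ selects entry $a$ of $D_{a+1}$, which is again $\Omega$.
4. *$y$ is any other atom.* Then $\kappa\widetilde Y_d=_\beta yU$ with $|U|>a>|\vec w|$.

Each case contradicts (3.1) and (S). ∎

## 4. Testing faithfulness along a path

This section and the next concern $\mathsf g$-terms. A guard checks only the root of a term. We now build tests for deeper nodes.

Call $V$ *terminal* if every halting state $V\star S$ halts at an atom occurring in $V$. Atoms and $\Omega$ are terminal. So are $\lambda\vec u.\,p$ and $\lambda\vec u.\,\mathsf g\,G\,p$ for an atom $p$ and any $G$: they can halt only at $p$, the latter by Lemma 2.2. Say that an atom $y$ *blocks* $Q$ if no state $Q\theta\cdot S$ with $\theta(y)$ terminal halts.

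**Lemma 4.1.** *If some $Q\theta_0$ halts, then $Q$ halts or is blocked by one of its atoms. In particular, $Q$ halts if $\theta_0$ maps atoms to atoms.*

*Proof.* Use induction on the derivation of the halting of $Q\theta_0$. If $Q$ does not halt, it stops at some $\mathsf g\star Y\cdot S_1$, where $Y$ is not faithful but $Y\theta_0$ is. After renaming, the side computation for $Y\theta_0$ starts from $Q'\theta_0$, where $Q'=Yz\star\vec w$ and $\theta_0$ fixes the fresh atoms $z,\vec w$. By induction, $Q'$ halts at, or is blocked by, an atom $y$ of $Q'$.

Suppose $y$ is among $z,\vec w$. It cannot block $Q'$, because $\theta_0(y)=y$ is terminal. If $Q'$ halted at $y$, it would have the same final head and stack length as $Q'\theta_0$, making $Y$ faithful. So $y$ occurs in $Y$, and hence in $Q$.

Let $\theta(y)$ be terminal. For fresh $z'$ and long fresh $\vec w'$, the state $(Y\theta)z'\star\vec w'$ has the form $Q'\theta'\cdot S'$ with $\theta'(y)=\theta(y)$. It therefore either does not halt or halts at an atom of $\theta(y)$. In neither case does it halt at $z'$. So $Y\theta$ is not faithful, and every $Q\theta\cdot S$ stops at this guard. ∎

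Fix $K\ge1$. Let $\mathcal P$ be the finite set of paths of length at most $K$ with entries at most $K$. Say that $Y$ is *narrow along* $v$ if it is faithful along $v$ and the nodes at all prefixes of $v$ have width at most $K$.

Let $v=v_1\dots v_n\in\mathcal P$, $0\le j\le n$ and $\ell\in\{K,K+1\}$. By downward recursion on $i=n,\dots,0$, we define lists $F_i$ of length $\ell$ and terms $E_i$. They may contain a variable $p$; we use the same letter for an atom substituted for it.

Put $F_n=\Omega^\ell$. For $i<n$, let $F_i$ have $E_{i+1}$ in position $v_{i+1}$ and $\Omega$ elsewhere. With $\vec u=u_1\dots u_\ell$, put
$$E_n=\begin{cases}\lambda\vec u.\,p&j=n,\\ \lambda\vec u.\,I&j<n,\end{cases}\qquad
E_i=\begin{cases}\lambda\vec u.\,u_{v_{i+1}}F_{i+1}&i<n,\ i\ne j,\\ \lambda\vec u.\,\mathsf g\,(u_{v_{i+1}}F_{i+1})\,p&i=j<n.\end{cases}$$
The *tests for $v$* are the terms $t_{v,j,\ell}(Y)=\lambda p.\,YE_0F_0$.

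**Lemma 4.2.**

1. *$t_{v,j,\ell}(I)[\kappa]=_\beta I$ for every $\kappa$.*
2. *If $Y$ is narrow along $v$, then $t_{v,j,\ell}(Y)$ is faithful of width $0$.*
3. *If $Y$ is faithful along all proper prefixes of $v$, and all $t_{v,j,\ell}(Y)$ are faithful, then $Y$ is faithful along $v$.*

*Proof.* (1) For $i<n$ we have $E_iF_i=_\beta E_{i+1}F_{i+1}$ if $i\ne j$, and $E_iF_i=_\beta\mathsf g(E_{i+1}F_{i+1})p$ if $i=j$. Hence $(E_0F_0)[\kappa]=_\beta p$.

For (2) and (3), let $(N_i,z_i)$ be the node of $Y$ at $v_1\dots v_i$. Let $w^i_1,w^i_2,\dots$ be the fresh atoms to which $N_i$ is applied, so that $z_{i+1}=w^i_{v_{i+1}}$. Let $i<n$, and let $N_i'$ be an instance of $(N_i,z_i)$ over $E_i$. For sufficiently long $S$, Lemma 2.2 gives
$$N_i'\star F_i\cdot S\ \to^*\ \begin{cases}N'_{i+1}\star F_{i+1}\cdot S'&i\ne j,\\ \mathsf g\star(N'_{i+1}F_{i+1})\cdot p\cdot S'&i=j.\end{cases}\tag{4.1}$$
Here $N'_{i+1}$ is an instance of $(N_{i+1},z_{i+1})$ over $E_{i+1}$, and $|S'|=|S|$.

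(2) All widths are at most $\ell$, so (4.1) holds for every $S$, with $S'=S$. Likewise $N_n'\star F_n\cdot S$ reduces to $p\star S$ if $j=n$, and to $I\star S$ if $j<n$. This settles the case $j=n$. If $j<n$, the guarded term $G=N'_{j+1}F_{j+1}$ satisfies $G\star S\to^*I\star S$ for all $S$. So the guard passes, and the test reaches $p$ with the stack unchanged.

(3) Each test supplies a computation which halts at a specified *target* atom.

- If $j=n$, take $t_{v,n,\ell}(Y)\,p\star\vec s$, with target $p$.
- If $j<n$, take the side computation $(N'_{j+1}F_{j+1})\,p'\star\vec s$ of the guard in (4.1), with target $p'$.

The atoms $p,p',\vec s$ are fresh, and all stacks may be taken as long as we wish. By (4.1), the computation passes through a state $N_n\theta\star F_n\cdot S$. The substitution $\theta$ depends on the test. It fixes the atoms of $Y$, sends $z_i$ to $E_i$, and sends $w^i_m$ to the $m$-th entry of the stack supplied to $N_i'$.

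Apply Lemma 4.1 to $Q=N_n\star w^n_1\cdots w^n_h$, for large $h$. It gives an atom $y$ of $Q$ such that $Q$ halts at $y$ or is blocked by $y$. In either case, no test can have $\theta(y)$ equal to a terminal term that is unable to halt at the target. This excludes the following possibilities.

- *$y$ is an atom of $Y$.* Then $\theta(y)=y$, which is not the target.
- *$y=z_i$ with $i<n$.* Take $j=i$. Then $\theta(y)=E_j$, which can halt only at $p\ne p'$.
- *$y=w^i_m$ with $m\le K+1$, and $y$ is none of $z_1,\dots,z_n$.* Take $\ell=K+1$. Then $\theta(y)=\Omega$.
- *$y=w^i_m$ with $m>K+1$.* Take $\ell=K$, with $j=i-1$ if $i\ge1$ and $j=n$ if $i=0$. Then $\theta(y)$ is one of the atoms $\vec s$.

So $y=z_n$. Now take $j=n$. Since $\theta(y)=\lambda\vec u.p$ is terminal, $y$ does not block $Q$. Hence $Q\to^*z_n\star U$ for some $U$. The test then halts at $p$ with $|\vec s|+|U|-h$ stack entries. It is faithful, so $|U|=h$. Thus $(N_n,z_n)$ is faithful. ∎

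Let $t_1,\dots,t_q$ list the tests for all prefixes of $v$, and put
$$T_v(Y)=\lambda p.\ \mathsf g\,t_1(Y)\,\bigl(\mathsf g\,t_2(Y)\,(\cdots(\mathsf g\,t_q(Y)\,p)\cdots)\bigr).$$

**Corollary 4.3.** *For $v\in\mathcal P$:*

1. *$T_v(I)[\kappa]=_\beta I$ for every $\kappa$.*
2. *If some state $T_v(Y)V\star S$ halts, then $Y$ is faithful along $v$, and $T_v(Y)$ is faithful.*
3. *If $Y$ is narrow along $v$, then $T_v(Y)$ is narrow along every path.*

*Proof.* Part (1) follows from Lemma 4.2(1).

For (2), the first guard must pass, so $t_1(Y)$ is faithful. By Lemma 2.2 the computation reaches the second guard, and so on. Thus every $t_i(Y)$ is faithful, and so is $T_v(Y)$. Apply Lemma 4.2(3) to successive prefixes of $v$.

For (3), Lemma 4.2(2) shows that $T_v(Y)$ has width $0$. All its other nodes then have the form $(w,w)$. ∎

## 5. A conditional whose tests are invisible

A test may alter the stack of its caller. We now combine tests so that no alteration can be detected within $K$ steps.

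Put $L=\infty$ if $\mathcal T$ is extensional, and $L=K$ otherwise. Define relations $\succ_k$ on terms. The relation $W\succ_0V$ always holds. We put $W\succ_{k+1}V$ if, for every stack $S$ with $|S|\le L$, either $W\star S$ overflows, or
$$W\star S\to^*V\star S'\quad\text{with }|S'|=|S|\text{ and }S'_i\succ_kS_i\text{ for }i\le\min(k,|S|).$$
These relations are reflexive and decrease with $k$. Lemma 2.2 and induction on depth give:

> (∗) If a pair is faithful along every path in $\mathcal P$, then each of its instances $W$ over $V$ satisfies $W\succ_KV$.

**Proposition 5.1.** *There is an atom-free $\mathsf g$-term $\Phi$ such that every $\Phi[\kappa]$ is a conditional, and such that whenever $\Phi\star X\cdot P_0\cdot P_1\cdot S$ halts:*

1. *it reduces to $W\star S$ for some $W\succ_KXP_0P_1$;*
2. *$Xz_0z_1\succ_Kz_i$ for some $i\in\{0,1\}$, where $z_0,z_1$ are fresh.*

*Proof.* We take
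$$\Phi=\lambda xpq.\ \Psi\bigl(\mathsf g(\lambda z.xzz),\ xpq\bigr),$$
with $\Psi$ defined below. Put $Y=\mathsf g(\lambda z.Xzz)$ and $V=XP_0P_1$. Assuming that $\Psi(Y,V)\star S$ halts, we shall prove
$$Y\text{ is faithful along every path in }\mathcal P,\qquad\text{and}\qquad\Psi(Y,V)\succ_KV.\tag{5.1}$$

The second assertion is (1). The first implies that $(Xzz,z)$ is faithful along every path in $\mathcal P$. Apply Lemma 4.1 to the substitution $z_0,z_1\mapsto z$, at one node after another. At the root this shows that $(Xz_0z_1,z_i)$ is faithful for some $i$. At every other node the expected head atom has only one preimage. So $(Xz_0z_1,z_i)$ is faithful along every path in $\mathcal P$, and (∗) gives (2).

**Extensional case.** List $\mathcal P$ as $v^1,\dots,v^q$ and put
$$\Psi(Y,V)=\lambda u_1\dots u_K.\ T_{v^1}(Y)\bigl(\cdots(T_{v^q}(Y)\,(Vu_1\cdots u_K))\cdots\bigr).$$
By Corollary 4.3(1) and η, each $\Phi[\kappa]$ is a conditional.

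In a halting run, Corollary 4.3(2) and Lemma 2.2 apply to each $T_{v^i}(Y)$ in turn. So these terms are faithful, and $Y$ is faithful along each $v^i$. Consequently, on any stack, $\Psi(Y,V)$ either overflows or reaches $V$ with a stack of the same length whose first $K$ entries are unchanged. This proves (5.1).

**Non-extensional case.** We cannot now protect the stack by η-expansion. Instead we test the tests. A test can alter the stack only through a node of width greater than $K$, and such a node overflows on the stacks that $\succ_K$ considers.

For each repetition-free sequence $s$ of elements of $\mathcal P$, define a *factor* $Y_s$ by
$$Y_\emptyset=Y,\qquad Y_{s,v}=T_v(Y_s).$$
List these sequences as $s_1,\dots,s_q$ in order of nondecreasing length. Extend the list to a palindrome by $s_{2q+1-i}=s_i$, and put
$$\Psi(Y,V)=Y_{s_1}\bigl(Y_{s_2}(\cdots(Y_{s_{2q}}V)\cdots)\bigr).$$
By Corollary 4.3(1), each $\Phi[\kappa]$ is a conditional.

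In a halting run the guard in $Y$ passes, so $Y$ is faithful. Lemma 2.2 and Corollary 4.3(2) then apply to each later factor in turn. Hence
$$Y_s\text{ is faithful along }v\text{ whenever }v\in\mathcal P\text{ does not occur in }s.\tag{5.2}$$
Taking $s=\emptyset$ gives the first half of (5.1).

*Claim 1. If some factor is not narrow along $v\in\mathcal P$, then the first such factor $Y_s$ is faithful along $v$.*

By (5.2), it suffices to show that $v$ does not occur in $s$. Suppose $s=(s',v,s'')$. The earlier factor $Y_{s'}$ is narrow along $v$. Repeated use of Corollary 4.3(3) shows that $Y_{s',v}$, and then $Y_s$, is narrow along every path. This is a contradiction.

Suppose now that all factors are narrow along all proper prefixes of $v$. A *$v$-chain* is a sequence $V_0,\dots,V_{2q}$ in which each $V_{i-1}$ is an instance over $V_i$ of the node of $Y_{s_i}$ at $v$.

*Claim 2. For such $v\in\mathcal P$, if $|v|+k\le K$, every $v$-chain satisfies $V_0\succ_kV_{2q}$.*

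Use induction on $k$. Let $k\ge1$ and $|S^0|\le K$. By Lemma 2.2,
$$V_0\star S^0\to^*V_1\star S^1\to^*\cdots,$$
with stacks of constant length, as long as the nodes are faithful and there is no overflow.

If some factor is not narrow along $v$, then by Claim 1 the first one has at $v$ a faithful node of width greater than $K$. So the run overflows there, if not before.

Otherwise, barring overflow, the run reaches $V_{2q}\star S^{2q}$. Let $m\le\min(k-1,|S^0|)$. Each $S^i_m$ is an instance over $S^{i-1}_m$ of the node of $Y_{s_i}$ at $vm$. Since the list of factors is a palindrome, $S^{2q}_m,\dots,S^0_m$ is a $vm$-chain. By induction $S^{2q}_m\succ_{k-1}S^0_m$. This proves Claim 2.

For the empty path and $k=K$, Claim 2 gives $\Psi(Y,V)\succ_KV$. ∎

## 6. The ideal conditional

**Theorem 6.1.** *Let $C$ be an $\mathsf r$-term and $p$ an atom. If $C[\rho]=_{\mathcal T}p$ for every conditional $\rho$, then $(C,p)$ is faithful.*

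Let $\rho_0=\lambda xpq.\,xpq$. By Lemma 2.1, $C[\rho_0]\star\vec w$ halts for all long $\vec w$, in a number of steps independent of $\vec w$. Call this number $K-1$, and take $L$, $\succ_k$ and $\Phi$ as in Section 5.

We compare three runs. The run with $\rho_0$ supplies the time bound. The run with $\Phi$ supplies the tests. From these two we deduce termination of the run with $\mathsf r$.

A *triple* $\mathbf M=(M_a,M_b,M_c)$ consists of a pure term, a $\mathsf g$-term and an $\mathsf r$-term. Triples of stacks and of states are defined likewise. Define the following by induction on $k$.

- $\mathbf M\in R_k$ if $\mathbf M\star\mathbf S$ is $m$-good for every $m<k$ and every $m$-related $\mathbf S$.
- $\mathbf S$ is *$k$-related* if its three stacks have a common length $\ell$ with $\ell+k\le L$, and $\mathbf S_i\in R_k$ for $i\le\min(k,\ell)$.
- $\mathbf Q$ is *$k$-good* if the following holds. Whenever $Q_a$ halts in $j\le k$ steps and $Q_b$ halts, all three states halt at the same atom, with $(k-j)$-related final stacks.

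Each property for $k$ implies the same property for smaller indices. To prove that $\mathbf Q$ is $k$-good, we may assume its two halting hypotheses. It then suffices to reduce $Q_a$ by $j$ steps, and $Q_b,Q_c$ by any numbers of steps, to a $(k-j)$-good triple.

**Lemma 6.2.** *If $\mathbf M\in R_k$ and $W\succ_kM_b$, then $(M_a,W,M_c)\in R_k$.*

*Proof.* Use induction on $k$. Let $\mathbf S$ be $m$-related, $m<k$, and assume $W\star S_b$ halts. It reduces to $M_b\star S'$, with $|S'|=|S_b|$ and the first $m$ entries of $S'$ related by $\succ_m$ to those of $S_b$. By induction $(S_a,S',S_c)$ is $m$-related. Now use $\mathbf M\in R_k$. ∎

**Lemma 6.3.** *Suppose $\mathbf M\in R_k$ and $M_b\succ_kz$ for an atom $z$. Let $\theta_a,\theta_b$ substitute pure terms and $\mathsf g$-terms respectively, with $(\theta_a(z),\theta_b(z),V)\in R_k$. Then $(M_a\theta_a,M_b\theta_b,V)\in R_k$.*

*Proof.* Use induction on $k$. Let $\mathbf S$ be $m$-related of length $\ell$, with $m<k$. Assume that $M_a\theta_a\star S_a$ halts within $m$ steps and that $M_b\theta_b\star S_b$ halts. Choose fresh $\vec w$ of length $\ell$, and let $\theta_a,\theta_b$ send $\vec w$ to $S_a,S_b$.

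Then $M_a\star\vec w$ halts in some $j\le m$ steps. The state $M_b\star\vec w$ cannot overflow. So it reduces to $z\star U_b$, with $|U_b|=\ell$ and $U_{b,i}\succ_m w_i$ for $i\le\min(m,\ell)$.

Every triple $(w,w,w)$ with $w$ an atom lies in every $R_m$, directly from the definition. Hence $\mathbf M\star(\vec w,\vec w,\vec w)$ is $m$-good. It follows that $M_a\star\vec w$ halts in $z\star U_a$, and that $(U_a,U_b,U_c)$ is $(m-j)$-related for some $U_c$.

For $i\le\min(m-j,\ell)$, apply the induction hypothesis to $\mathbf U_i$, the atom $w_i$ and the term $S_{c,i}$. This shows that $(U_a\theta_a,U_b\theta_b,S_c)$ is $(m-j)$-related. Therefore
$$\bigl(\theta_a(z)\star U_a\theta_a,\ \ \theta_b(z)\star U_b\theta_b,\ \ V\star S_c\bigr)$$
is $(m-j)$-good. The original triple of states reduces to this one, its first component in $j$ steps. ∎

**Lemma 6.4.** *For every $\mathsf r$-term $D$, we have $(D[\rho_0],D[\Phi],D)\in R_K$.*

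*Proof.* We prove by induction on open terms $D$ that, for every $k\le K$, substituting triples from $R_k$ for the free variables gives a triple in $R_k$. Variables and atoms are immediate. In the other cases take an $m$-related stack triple with $m<k$, and assume the halting hypotheses.

*Application.* Here $m\ge1$. Each state pushes its argument, and the new stacks are $(m-1)$-related. Use the hypothesis for the function part. This argument shows that every $R_k$ is closed under application.

*Abstraction.* Here $m\ge1$ and the stacks are nonempty. Their first entries lie in $R_m$, and their tails are $(m-1)$-related. After one step, use the induction hypothesis for the body with index $m$.

*The constant $\mathsf r$.* Here $m\ge3$, and the stack triple is $\mathbf X\cdot\mathbf P_0\cdot\mathbf P_1\cdot\mathbf S$. Its first three entries lie in $R_m$, and $\mathbf S$ is $(m-3)$-related. After three steps the first state is $X_aP_{0,a}P_{1,a}\star S_a$. By Proposition 5.1 the second reduces to $W\star S_b$, where
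$$W\succ_KX_bP_{0,b}P_{1,b},\qquad X_bz_0z_1\succ_Kz_i$$
for fresh $z_0,z_1$ and some $i$.

Choose fresh $\vec w$ of the same length as $\mathbf S$. Then $X_az_0z_1\star\vec w$ halts within $m-3$ steps. Since $W\star S_b$ halts, $X_bP_{0,b}P_{1,b}$ halts on a stack of length $|\vec w|$. So $X_bz_0z_1\star\vec w$ does not overflow, and it halts at $z_i$ with $|\vec w|$ stack entries.

As $\mathbf Xz_0z_1\in R_m$, the state $X_cz_0z_1\star\vec w$ also halts at $z_i$ with $|\vec w|$ entries. This is the proviso of the $\mathsf r$-rule, so the third state reduces to $P_{i,c}\star S_c$.

Lemma 6.3, applied to $\mathbf Xz_0z_1$, gives $(X_aP_{0,a}P_{1,a},\,X_bP_{0,b}P_{1,b},\,P_{i,c})\in R_m$. Lemma 6.2 lets us replace the middle term by $W$. Applying this triple to $\mathbf S$ gives an $(m-3)$-good triple of states, as required. ∎

*Proof of Theorem 6.1.* Every $\Phi[\kappa]$ is a conditional, so $C[\Phi][\kappa]=_{\mathcal T}p$ for every $\kappa$. By Lemmas 2.1 and 3.1 there is a fresh $\vec w$, empty if $\mathcal T$ is not extensional, such that:

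- $C[\rho_0]\star\vec w$ halts at $p$ in $K-1$ steps, with $|\vec w|$ stack entries;
- $C[\Phi]\star\vec w$ halts.

For either value of $L$, the triple $(\vec w,\vec w,\vec w)$ is $(K-1)$-related. By Lemma 6.4, $C\star\vec w$ halts at $p$ with $|\vec w|$ stack entries. ∎

## 7. Proof of Theorem A

### 7.1 Reading numerals

An $\mathsf r$-term $X$ has *truth value* $i$ if $(Xz_0z_1,z_i)$ is faithful for fresh $z_0,z_1$. Write $X\mathsf{ff}^m$ for $X$ applied to $m$ copies of $\mathsf{ff}$. Say that $X$ **reads** $n$ if $X\mathsf{ff}^m\mathsf{tt}$ has truth value $1$ for $m<n$ and truth value $0$ for $m=n$. A term reads at most one number, and $\overline n$ reads $n$.

**Lemma 7.1.** *Let $X$ be an atom-free $\mathsf r$-term, and suppose $X[\rho]\approx_\iota Z$ for every conditional $\rho$. Then $Z=_{\mathcal T}\overline n$ if and only if $X$ reads $n$.*

*Proof.* If $Z=_{\mathcal T}\overline n$, apply Theorem 6.1 to $X\mathsf{ff}^m\mathsf{tt}\,z_0z_1$ for each $m\le n$.

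Conversely, suppose $X$ reads $n$. Choose $a$ greater than all stack lengths in the finitely many derivations involved, and put
$$\rho=\lambda xpq.\ x\,(\lambda u_1\dots u_a.\,p)\,(\lambda u_1\dots u_a.\,q)\,\Omega^a .$$
This is a conditional. If $Yz_0z_1\vec w=_\beta z_i\vec W$ with fresh atoms and $|\vec W|=|\vec w|\le a$, then $\rho YP_0P_1=_\beta P_i$. So every step in those derivations becomes a β-equality when $\mathsf r$ is replaced by $\rho$.

Thus $X[\rho]\,\mathsf{ff}^m\mathsf{tt}\,z_0z_1$ has head atom $z_1$ for $m<n$, and $z_0$ for $m=n$. In particular $X[\rho]$ is solvable, so it is $\mathcal T$-equal to a numeral. By (S), this numeral is $\overline n$. ∎

For $\tau=\tau_1\to\dots\to\tau_h\to\iota$, define $\mathsf r$-terms
$$\mathsf{Rd}=\Theta\,\bigl(\lambda fnx.\ \mathsf r\,(x\,\mathsf{tt})\,n\,(f\,(\lambda z.z\,\mathsf{ff}\,n)\,(x\,\mathsf{ff}))\bigr)\,\overline0,$$
$$\mathsf W_\tau=\lambda fx_1\dots x_h.\ \mathsf{Rd}\,\bigl(f\,(\mathsf W_{\tau_1}x_1)\cdots(\mathsf W_{\tau_h}x_h)\bigr).$$

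Let $\rho$ be a conditional. The head variable of $\rho xz_0z_1$ must be $x$, since substituting $\mathsf{tt}$ and $\mathsf{ff}$ for $x$ gives different head atoms. So $\mathsf{Rd}[\rho]$ preserves unsolvability. It also fixes each numeral. By induction on types,
$$A\approx_\tau A'\quad\Longrightarrow\quad\mathsf W_\tau[\rho]\,A\approx_\tau A'.\tag{7.1}$$

The *outcome* of a state is $(z,\ell)$ if it halts at $z$ with $\ell$ stack entries, and *overflow* if it overflows. Otherwise it has none. The *cost* of a computation counts all its steps, including those of side computations at every depth. The cost of reading $n$ is the total cost of the $n+1$ computations involved. Unfolding the definitions gives:

> **(W)** The term $\mathsf W_\tau A$ overflows on stacks of length less than $h$. Put $B=A(\mathsf W_{\tau_1}X_1)\cdots(\mathsf W_{\tau_h}X_h)$. If $B$ reads $n$, then $\mathsf W_\tau A\star X_1\cdots X_h\cdot S\to^*\overline n\star S$, at greater cost than that reading. If $B$ reads no number, this state has no outcome.

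In particular $\mathsf W_\tau AX_1\cdots X_h$ reads $n$ exactly when $B$ does, and at greater cost.

### 7.2 An interpreter in PCF

Fix $\sigma$. Extend $\mathsf r$-terms by constants $c^\tau_m$, for $m\in\mathbb N$ and $\tau$ a subexpression of $\sigma$. Code extended terms, states and outcomes by numbers. An *environment* $e$ is a finite tuple of functions $e_\tau:\iota\to\tau$. We write $e(c^\tau_m)=e_\tau(m)$.

Define PCF programs by the following mutual recursion, with $\tau=\tau_1\to\dots\to\tau_h\to\iota$.

- $\mathit{run}(Q,e)$ inspects $Q$.
  - If the head is an atom, or lacks the arguments required by its rule, it returns the corresponding outcome.
  - If $Q\to Q'$ by one of the first two machine rules, it returns $\mathit{run}(Q',e)$.
  - If $Q=\mathsf r\star X\cdot P_0\cdot P_1\cdot S$, it evaluates $i=\mathit{bool}(X,e)$ and then returns $\mathit{run}(P_i\star S,e)$.
  - If $Q=c\star X_1\cdots X_h\cdot S$ with $c$ of type $\tau$, it evaluates $n=e(c)\,(\mathit{out}_{\tau_1}(X_1,e))\cdots(\mathit{out}_{\tau_h}(X_h,e))$ and then returns $\mathit{run}(\overline n\star S,e)$.
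- $\mathit{bool}(X,e)$ evaluates $\mathit{run}(Xz_0z_1\star w_1\cdots w_m,e)$ for $m=0,1,\dots$, with atoms fresh for $X$, until the result is not overflow. It returns $i$ if that result is $(z_i,m)$, and diverges otherwise.
- $\mathit{num}(X,e)$ evaluates $\mathit{bool}(X\mathsf{ff}^n\mathsf{tt},e)$ for $n=0,1,\dots$, and returns the first $n$ giving $0$.
- $\mathit{out}_\tau(X,e)\,d_1\cdots d_h=\mathit{num}(Xc_1\cdots c_h,\ e[\vec c:=\vec d])$, where the $c_i$ are distinct constants of types $\tau_i$ not occurring in $X$.

The operations on codes are recursive, environment update is PCF-definable, and only finitely many types occur. So these are PCF programs. Put
$$P^\sigma_M=\mathit{out}_\sigma(M,e_\bot),$$
where $e_\bot$ is everywhere undefined. This term is computable from $M$ and does not depend on $\mathcal T$.

We reason in the Scott model $(D_\tau)$, identifying PCF programs with their denotations. A closed program of type $\iota$ denotes $n$ exactly when it evaluates to $n$ [Plo]. Define relations between elements $d\in D_\tau$ and $\mathsf r$-terms $A$, by induction on $\tau$.

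- $d\lhd A$ if, whenever $d_i\lhd A_i$ for all $i\le h$ and $d\vec d=n$, the term $A\vec A$ reads $n$.
- $A\rhd^kd$ if, whenever $j\le k$, $A_i\rhd^jd_i$ for all $i\le h$, and $A\vec A$ reads $n$ at cost less than $j$, we have $d\vec d=n$.

**Lemma 7.2.** *For every combinator $M$, we have $P^\sigma_M\lhd\mathsf W_\sigma M$, and $\mathsf W_\sigma M\rhd^kP^\sigma_M$ for all $k$.*

*Proof.* Let $\gamma$ assign $\mathsf r$-terms to the new constants of an extended term or state $X$. Write $X\gamma$ for the result of replacing each such $c$, of type $\tau$, by $\mathsf W_\tau\gamma(c)$. The notations $e\lhd\gamma$ and $\gamma\rhd^ke$ are meant pointwise on these constants.

Truth values, costs, and hence both relations are invariant under permutations of atoms. So when $\mathit{bool}$ chooses atoms fresh for $X$, we may assume they are fresh for $X\gamma$: apply to the values of $\gamma$ a suitable permutation fixing the atoms of $X$.

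*First assertion.* We show by fixed point induction on $\mathit{run}$:

> (a) If $e\lhd\gamma$ and $\mathit{run}(Q,e)=o\ne\bot$, then $Q\gamma$ has outcome $o$.

This property holds of $\bot$ and is preserved by suprema of chains. Suppose it holds of an approximation to $\mathit{run}$, and define the other three programs from that approximation. Let $e\lhd\gamma$. If $\mathit{bool}(X,e)=i$, then $X\gamma$ has truth value $i$. If $\mathit{num}(X,e)=n$, then $X\gamma$ reads $n$.

Given $d_i\lhd A_i$, extend $e$ by $c_i\mapsto d_i$ and $\gamma$ by $c_i\mapsto A_i$. Then $\mathit{out}_\tau(X,e)\vec d=n$ implies that $(X\gamma)(\mathsf W_{\tau_1}A_1)\cdots(\mathsf W_{\tau_h}A_h)$ reads $n$. By (W),
$$\mathit{out}_\tau(X,e)\lhd\mathsf W_\tau(X\gamma).\tag{7.2}$$

Now (a) follows for the next approximation, clause by clause. In the clause for $c$, (7.2) and $e(c)\lhd\gamma(c)$ show that
$$B=\gamma(c)\,(\mathsf W_{\tau_1}(X_1\gamma))\cdots(\mathsf W_{\tau_h}(X_h\gamma))$$
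reads the computed number $n$. So $Q\gamma\to^*\overline n\star S\gamma$ by (W). The other clauses are the machine rules. Thus (a) holds of $\mathit{run}$ itself, and so does its consequence (7.2).

*Second assertion.* We show by induction on $k$:

> (b$_k$) If $\gamma\rhd^ke$ and $Q\gamma$ has outcome $o$ at cost less than $k$, then $\mathit{run}(Q,e)=o$.

This is vacuous for $k=0$. Assume (b$_j$) for all $j\le k$.

Let $\gamma\rhd^je$ with $j\le k$. If $X\gamma$ has truth value $i$ at cost less than $j$, then $\mathit{bool}(X,e)=i$. Indeed, the attempts with stacks shorter than the width overflow at no greater cost, and the next attempt succeeds. Hence if $X\gamma$ reads $n$ at cost less than $j$, then $\mathit{num}(X,e)=n$. Extending $e$ and $\gamma$ as before and using (W), we obtain
$$\gamma\rhd^ke\quad\Longrightarrow\quad\mathsf W_\tau(X\gamma)\rhd^k\mathit{out}_\tau(X,e).\tag{7.3}$$

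To prove (b$_{k+1}$), inspect $Q$. The clause returning an immediate outcome is clear. In each other clause, the side computations and the remaining computation have cost less than $k$. For $\mathsf r$, use the statement about $\mathit{bool}$. For $c$, (W) shows that the term $B$ above reads some $n$ at cost less than $k$. By (7.3) and $\gamma(c)\rhd^ke(c)$, the interpreter computes the same $n$. In each case (b$_k$) handles the remaining computation.

Finally take $X=M$ in (7.2) and (7.3). The conditions on $\gamma$ are then empty. ∎

### 7.3 Conclusion of the proof

Let $M,A_1,\dots,A_h$ be as in Theorem A, and put
$$X=\mathsf W_\sigma M\,(\mathsf W_{\sigma_1}A_1)\cdots(\mathsf W_{\sigma_h}A_h).$$
By (7.1), $X[\rho]\approx_\iota M\vec A$ for every conditional $\rho$. By Lemma 7.1, $M\vec A=_{\mathcal T}\overline n$ if and only if $X$ reads $n$. By Lemma 7.2, applied to $M$ and to each $A_i$, this holds if and only if $P^\sigma_MP^{\sigma_1}_{A_1}\cdots P^{\sigma_h}_{A_h}\Downarrow n$. ∎

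## 8. Proof of Theorem B

We prove $[M]=[\![P^\sigma_M]\!]$ by induction on $\sigma=\sigma_1\to\dots\to\sigma_h\to\iota$. For realizers $A_i$ of types $\sigma_i$, the induction hypothesis gives
$$[\![P^\sigma_M]\!]\,[A_1]\cdots[A_h]=[\![P^\sigma_MP^{\sigma_1}_{A_1}\cdots P^{\sigma_h}_{A_h}]\!].$$
By adequacy and Theorem A, the right side equals $[M\vec A]$. Extensionality of $E(\mathcal T)$ completes the induction, and proves universality.

In the pointwise order, $d\le d'$ means that $d\vec a=[\overline n]$ implies $d'\vec a=[\overline n]$, for all $\vec a$ and $n$. All arguments are now definable. So $[\![B]\!]\le[\![B']\!]$ holds exactly when $B\vec A\Downarrow n$ implies $B'\vec A\Downarrow n$, for all closed PCF terms $\vec A$ and all $n$. By Milner's context lemma [Mil], this is the observational preorder. ∎

### The standard interpretation

For completeness, we recall why the standard interpretation is well defined and adequate. Assume that the semi-sensible theory $\mathcal T$ either contains $\mathcal B$, or never equates a β-normalizable term with a non-normalizable one. This includes all five theories named in §1.1.

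Translate PCF homomorphically by $B\mapsto B^\circ$, with
$$n^\circ=\overline n,\qquad \mathsf Y^\circ=\Theta,\qquad \mathsf{ifzero}^\circ=\lambda x.\,x\,\mathsf{tt},$$
$$\mathsf{suc}^\circ=\lambda x.\,x\,\mathsf{tt}\,I\,I\,(\lambda z.z\,\mathsf{ff}\,x),\qquad \mathsf{pred}^\circ=\lambda x.\,x\,\mathsf{tt}\,x\,(x\,\mathsf{ff}).$$
The arithmetic constants are realizers by inspection.

For $\Theta$, first note that $M\Omega=_{\mathcal T}\overline n$ implies $MX=_{\mathcal T}\overline n$ for every $X$. Indeed $\mathcal T\subseteq\mathcal H^*$, so the Böhm tree of $M\Omega$ is a possibly infinite η-expansion of $\overline n$ [Bar, §§16.2, 17.1]. It contains no $\bot$, so it equals the Böhm tree of $MX$. This suffices if $\mathcal T\supseteq\mathcal B$. In the other case the tree is finite, and $MX=_\beta M\Omega$.

Now let $G\approx G'$ and $\vec A\approx\vec A'$, with $\Theta G\vec A$ of ground type. If this term is solvable, then so is some $G^k(\Omega)\vec A$, by continuity [Bar, §14.3]. Since $\Omega$ is a realizer of every type, $G^k(\Omega)\vec A$ and $G'^k(\Omega)\vec A'$ equal the same numeral. By the previous paragraph, so do $\Theta G\vec A$ and $\Theta G'\vec A'$. By symmetry $\Theta$ is a realizer, and hence so is every $B^\circ$.

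If $B\Downarrow n$, then $B^\circ=_\beta\overline n$. Conversely, suppose $B:\iota$ and $B^\circ$ is solvable. By continuity $B_k^\circ$ is solvable for some $k$, where $B_k$ replaces each $\mathsf Y$ by $\lambda f.f^k(\bot)$, and $\bot$ is an inert constant translated as $\Omega$. The term $B_k$ is strongly normalizing. Its evaluation cannot end with $\bot$ in evaluation position, since $B_k^\circ$ would then be unsolvable. So $B_k$, and therefore $B$, evaluates to a numeral.

Thus $[\![B]\!]=[B^\circ]$ is an adequate interpretation. By Theorem B it is universal and fully abstract.
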